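\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sig}{\Sigma^{\mu}_{1}}
\newcommand{\cAA}{\mathrm{AA}}
\newcommand{\cLA}{\mathrm{LA}}
\newcommand{\bdm}{\Diamond^{-}}
\newcommand{\bbx}{\Box^{-}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}

\title{Distributed Automata with Deadlines:\\
A Sharp Threshold for the Modal Mu-Fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much asynchrony it takes to confine distributed automata to
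the least fixpoint fragment of the backward $\mu$-calculus. Suppose that an
automaton has to work only under those timings whose $r$-th round ends by time
$D(r)$. For every superlinear $D$, such automata capture exactly that fragment
on finite directed graphs, with no restriction on their state diagrams. For
every linear $D$, they recognize properties beyond monadic second-order logic.
For automata with $n$ states, the critical slowdown factor lies between
$\Omega(n/\log n)$ and $O(n^3)$. If messages cannot be lost, the threshold is
the same on acyclic graphs, and superpolynomial deadlines suffice on all graphs.
\end{abstract}

\section{Introduction}

A distributed algorithm can do more when it knows more about the relative
speeds of its processes. Locating the weakest timing assumption that makes a
difference is a classical theme of distributed computing~\cite{DDS87}. This
paper studies that question for \emph{distributed automata}: networks of
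identical finite-state machines in which each node reads the set of states of
its incoming neighbors.

The connection between such machines and modal logic goes back to Hella et
al.~\cite{HJK15}, who treated constant running time. Kuusisto~\cite{Kuu13}
removed the time bound. He showed that synchronous automata recognize all
properties of finite digraphs definable in the \emph{backward $\mu$-fragment},
as well as some that are not definable in monadic second-order logic (MSO).
Reiter~\cite{Rei17} then obtained an exact characterization of the fragment. It
is equivalent to the automata that are both \emph{asynchronous}, meaning that
acceptance is the same under all fair timings, and \emph{quasi-acyclic},
meaning that the only cycles of the state diagram are self-loops. His theorem
also holds if only lossless timings are considered. Whether quasi-acyclicity is
needed is left open in~\cite{Rei17,Rei18}. Later work has characterized the
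fragment by an asynchronous semantics for a rule-based logic~\cite{AJK25},
related automata and logic to recurrent graph neural networks~\cite{AHKL24},
and classified asynchronous models on undirected graphs~\cite{ER20}.

Here we discard one of Reiter's two hypotheses and weaken the other up to a
threshold. We allow arbitrary state diagrams, and we measure asynchrony by the
usual notion of a \emph{round}, a period in which every part of the network is
activated at least once (see, e.g.,~\cite{Dol00}). The automaton is promised
that round $r$ ends by a deadline $D(r)$. The choice $D(r)=r$ gives the
synchronous model, and having no deadline gives the asynchronous one. Our main
result is that the expressive power drops to the backward $\mu$-fragment as
soon as $D(r)/r$ tends to infinity, however slowly. It does not drop that far
if $D(r)/r$ is bounded, however large the bound.

The translation in~\cite{Rei17} uses one variable for each sequence of states
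that a node can traverse, so it does not apply to cyclic state diagrams. We
keep its idea of duplicating nodes in a bisimilar digraph and running the
copies at different speeds. We use it to show that the nodes of an $N$-node
digraph fall into $o(N)$ classes of a Myhill--Nerode congruence, and then
derive a formula from this bound alone. The latter step is modeled on Karp's
theorem that languages of sublinear automaticity are regular~\cite{Kar67}, and
on the link between open tree languages and least fixpoints (cf.~\cite{KW02}).

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:result}
the precise statements. Section~\ref{sec:counter} constructs the automata for
linear deadlines. Section~\ref{sec:formula} turns a sublinear bound on the
number of classes into a formula. Sections~\ref{sec:lossy}
and~\ref{sec:lossless} establish that bound, first with and then without
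message loss.

\section{Preliminaries}\label{sec:prelim}

Apart from deadlines, the model is that of~\cite{Rei17}. Fix $\ell\in\N$. A
\emph{digraph} is a triple $G=(V,E,\lambda)$ with $V$ finite and nonempty,
$E\subseteq V\times V$, and $\lambda\colon V\to\{0,1\}^\ell$. For $v\in V$, the
pair $(G,v)$ is a \emph{pointed digraph} with \emph{root} $v$. If $uv\in E$,
then $u$ is an \emph{incoming neighbor} of $v$. Logarithms without a subscript
are binary.

\begin{definition}[Automaton, timing, run]
An \emph{automaton} is a tuple $A=(Q,\delta_0,\delta,F)$ with $Q$ finite,
$\delta_0\colon\{0,1\}^\ell\to Q$, $\delta\colon Q\times2^Q\to Q$, and
$F\subseteq Q$. A \emph{timing} of $G$ declares, for each step $t=1,2,\dots$,
which nodes and edges are \emph{active}. It must be \emph{fair}: every node and
every edge is active infinitely often.

In the resulting \emph{run}, each edge holds a FIFO buffer. At time $0$, node
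$v$ is in state $\delta_0(\lambda(v))$, and this state is the only entry of its
outgoing buffers. Step $t$ leads from time $t-1$ to time $t$ as follows.
\begin{enumerate}
\item Each active node moves from its state $q$ to $\delta(q,S)$, where $S$ is
  the set of first entries of its incoming buffers. We say that it
  \emph{receives} $S$.
\item Each node appends its state to every outgoing buffer that does not
  already end with it.
\item Each active edge removes the first entry of its buffer, unless it is the
  only one.
\end{enumerate}
The automaton \emph{accepts} $(G,v)$ under the timing if $v$ ever visits $F$.
\end{definition}

A step is \emph{synchronous} if everything is active. When no timing is
mentioned, acceptance and rejection refer to the timing in which all steps are
synchronous. The property \emph{recognized} by $A$ is the set of pointed
digraphs that it accepts. A timing is \emph{lossless} if an edge $uv$ is active
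only when $v$ is.

\begin{definition}[Deadline]
Given a timing, let $t_0=0$, and let $t_r$ be the least $t$ such that every node
and every edge is active in some step of $(t_{r-1},t]$. We say that
\emph{round} $r$ ends at time $t_r$. A \emph{deadline function} is a map $D$ on
the positive integers with $D(r)\ge r$. The timing \emph{meets} $D$ if
$t_r\le D(r)$ for all $r\geq1$.

An automaton is \emph{$D$-asynchronous} if, on each pointed digraph, its
acceptance is the same under all timings that meet $D$. It is
\emph{lossless-$D$-asynchronous} if this holds for the lossless timings that
meet $D$. The corresponding classes of properties are $\cAA[D]$ and $\cLA[D]$.
An automaton \emph{tolerates slowdown} $\kappa$ if it is $D$-asynchronous for
$D(r)=\kappa r$.
\end{definition}

To show $t_r\le t$, it suffices to find $r$ disjoint intervals in $[1,t]$ in
each of which every node and edge is active at least once. Omitting the
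deadline yields the classes $\cAA$ and $\cLA$ of~\cite{Rei17}, whose
quasi-acyclic subclasses are $\mathrm{QAA}$ and $\mathrm{QLA}$.

A formula of the \emph{backward $\mu$-fragment} has the form
$\mu(X_0,\dots,X_k).(\varphi_0,\dots,\varphi_k)$. The $\varphi_i$ are built from
$\top$, $\bot$, the label bits and their negations, and the variables $X_j$,
using $\vee$, $\wedge$, $\bdm$ (``at some incoming neighbor'') and $\bbx$ (``at
all incoming neighbors''). The formula holds at the nodes in the
$X_0$-component of the least solution of the system $X_i=\varphi_i$. This
solution is reached by iteration from the empty sets. We write $\Sig$ for the
class of properties so defined. All of them are definable in MSO.

A \emph{backward bisimulation} relates only nodes with equal labels, in such a
way that every incoming neighbor of either of two related nodes is related to
an incoming neighbor of the other. Pointed digraphs are \emph{bisimilar} if
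some backward bisimulation relates their roots. We also need the finite
approximations. Any two pointed digraphs are related by $\sim_0$. They are
related by $\sim_{d+1}$ if their roots have the same label and each incoming
neighbor of either root is $\sim_d$-related to an incoming neighbor of the
other. Bisimilarity implies $\sim_d$ for all $d$, and induction on $t$ gives
\begin{equation}\label{eq:local}
(G,v)\sim_{t+1}(G',v')\ \Longrightarrow\
\text{$v$ and $v'$ agree up to time $t$ in the synchronous runs.}
\end{equation}

\section{Main result}\label{sec:result}

Reiter's theorem states that $\Sig=\mathrm{QAA}=\mathrm{QLA}$, with effective
translations. We use only its easy direction,
$\Sig\subseteq\mathrm{QAA}$~\cite[\S4]{Rei17}. It implies
$\Sig\subseteq\cAA[D]\subseteq\cLA[D]$ for every $D$.

\begin{theorem}\label{thm:main}
Let $D$ be a deadline function.
\begin{enumerate}
\item[(a)] If $D(r)/r\to\infty$, then $\cAA[D]=\Sig$. Moreover, $\cLA[D]$ and
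  $\Sig$ coincide on acyclic digraphs.
\item[(b)] If $D(r)/r^k\to\infty$ for every $k$, then $\cLA[D]=\Sig$.
\item[(c)] If $D(r)=O(r)$ and $\ell\ge2$, then $\cAA[D]$ contains a property
  that is not definable in MSO, even on directed paths.
\end{enumerate}
\end{theorem}

Thus, for $\ell\geq2$ and monotone $D(r)/r$, we have $\cAA[D]=\Sig$ if and only
if $D(r)/r$ is unbounded. For a single automaton, a constant slowdown is
already enough, and the critical constant is polynomially related to the number
of states.

\begin{theorem}\label{thm:states}
Every $n$-state automaton that tolerates slowdown $8(n+1)^3$ can be effectively
converted into an equivalent formula of the backward $\mu$-fragment. For
$\ell\ge2$, there are $n$-state automata that tolerate slowdown
$\Omega(n/\log n)$ and are equivalent to no MSO formula.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:states}]
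Part (c) and the second statement of Theorem~\ref{thm:states} follow from
Proposition~\ref{prp:counter}. In all other cases, Proposition~\ref{prp:lossy}
or~\ref{prp:lossless} shows that the automaton satisfies the hypothesis of
Proposition~\ref{prp:formula}, which provides the formula.
\end{proof}

Since $\cLA\subseteq\cLA[D]$ for every $D$, part (b) includes the case without
deadlines: all four classes $\mathrm{QAA}$, $\mathrm{QLA}$, $\cAA$ and $\cLA$
equal $\Sig$.

Some cases remain unsettled. For lossless timings on digraphs with cycles, we
do not know whether every superlinear deadline suffices. We also leave aside
functions for which $D(r)/r$ is unbounded without tending to infinity, and we
do not determine the exact exponent in Theorem~\ref{thm:states}.

\section{Counting in binary using linear deadlines}\label{sec:counter}

We construct an automaton in which each node computes a binary number, one
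greater than that of its incoming neighbors, one digit at a time. A node can
store only a few digits and cannot ask its neighbors to wait. However, the
labels force the $j$-th digit to be produced at a time of order $2^j$. Under a
linear deadline, neighbors are therefore never more than a constant number of
digits apart. Verifying one scale after another is an idea familiar from
reliable cellular automata~\cite{Gac86}.

We use two label bits $(a,b)$ and ignore any others. Numbers are written with
the least significant digit first. For $x\in\{0,1\}^k$, let
$\inc(x)\in\{0,1\}^k$ represent the value of $x$ plus one, modulo $2^k$. With
an end marker $\#$, define for bit strings $x$
\[
\out_{ab}(x)=
\begin{cases}
a&\text{if $x$ is empty},\\
\inc(x)\,b&\text{if }\inc(x)\in0^*1,\\
\inc(x)&\text{otherwise},
\end{cases}
\qquad
\out_{ab}(x\#)=\out_{ab}(x)\,\#.
\]

We begin with an automaton $B$ that has infinitely many states. Its only
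accepting state is a sink $\err$. The other states are the triples $(a,b,x)$
with $x\in\{0,1\}^*\cup\{0,1\}^*\#$. We call $x$ the \emph{input} and
$y=\out_{ab}(x)$ the \emph{output} of such a state; note that
$|x|\le|y|\le|x|+1$. The state is \emph{finished} if $x$ ends with $\#$. Each
node starts with its label and the empty input. On receiving $S$ in state
$(a,b,x)$, it follows the first applicable rule.
\begin{enumerate}
\item If $\err\in S$, move to $\err$.
\item If the state is finished, or some output in $S$ has length at most $|x|$,
  stay.
\item If the outputs in $S$ disagree at position $|x|+1$, move to $\err$.
\item Let $\sigma$ be their common symbol at that position, or $\#$ if
  $S=\emptyset$. If $\out_{ab}(x)$ is a prefix of $\out_{ab}(x\sigma)$, move to
  $(a,b,x\sigma)$. Otherwise, move to $\err$.
\end{enumerate}
As long as $\err$ has not occurred, inputs and outputs only grow. Moreover, the
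input of a node is a prefix of the output of the first entry of each incoming
buffer.

\begin{lemma}\label{lem:speed}
Consider a run of $B$ in which $\err$ does not occur up to time $t\ge1$.
\begin{enumerate}
\item[(i)] All outputs at time $t$ have length at most $\log t+4$.
\item[(ii)] If $j\ge1$ and round $3\cdot2^j$ has ended by time $t$, then every
  node is finished or has an input of length at least $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $j\ge1$, and let $t'\le t$ be the first time at which some output
contains at least $j+2$ bits. It suffices to show $t'\ge2^{j-1}$. By minimality
of $t'$, the corresponding input has only $j+1$ bits, so these are $1^j0$. Hence
the following holds for $i=1$: at time $t'-i\geq0$, some node has an output
with at least $j+1$ bits, the first $j$ of which have value $2^j-i$.

Suppose this holds for some $i<2^{j-1}$. The first $j$ bits then differ from
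$0^{j-1}1$. So the input of that node has at least $j+1$ bits, the first $j$ of
which have value $2^j-i-1$. An incoming neighbor had these bits in its output
one step earlier, which gives the statement for $i+1$. Taking $i=2^{j-1}$
proves the claim.

(ii) We use induction on $j$. For $j=1$, note that every node reads a symbol
when it is first activated. Assume the claim for $j$, and consider the end of
round $3\cdot2^j$. Call a node \emph{waiting} if its output at that moment is a
bit string of length exactly $j$. Its input $x$ then has length $j$, and its
output is $\inc(x)\neq0^{j-1}1$. Along an edge between waiting nodes, the value
of the output increases by one modulo $2^j$. Hence a directed walk through
waiting nodes has at most $2^j-1$ nodes, counted with multiplicity.

Let $v$ be unfinished with an input of length $j$. Each of its incoming
neighbors is waiting or already has an output longer than $j$. Once all their
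outputs are longer than $j$, node $v$ reads its next symbol within three rounds.
Indeed, the first entry of each incoming buffer has an input of length at least
$j-1$, and each further entry has one more input symbol. So after two
activations of the edge, the first entry has an output longer than $j$. One
activation of $v$ then suffices.

By induction on the length of the longest waiting walk that ends in a node, all
waiting nodes read their next symbol within $3(2^j-1)$ rounds. Three rounds
later, so have all remaining nodes $v$ as above. This is the end of round
$3\cdot2^{j+1}$.
\end{proof}

The next lemma is an instance of Kahn's determinacy principle~\cite{Kah74}.

\begin{lemma}\label{lem:kahn}
If one run of $B$ on a digraph avoids $\err$, then all runs on it do.
\end{lemma}

\begin{proof}
Let $x_v$ and $y_v$ be the limits of the input and output of $v$ in a run that
avoids $\err$. By Lemma~\ref{lem:speed}(ii), each $x_v$ is infinite or ends with
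$\#$. Hence $x_v=y_u$ for every edge $uv$, and $x_v=\#$ if $v$ has no incoming
neighbor. In any other run, induction on time shows that $\err$ does not occur
and that the input of each $v$ is a prefix of $x_v$. Indeed, all outputs
received by $v$ are then prefixes of $x_v$, so Rule~3 does not apply, and the
test in Rule~4 was already passed in the first run.
\end{proof}

\begin{proposition}\label{prp:counter}
Let $\ell\ge2$. For every $\kappa\ge2$, there is an automaton with
$O(\kappa\log\kappa)$ states that tolerates slowdown $\kappa$ and whose property
is not definable in MSO on directed paths.
\end{proposition}

\begin{proof}
Put $K=\lceil\log\kappa\rceil+7$. Consider a run of $B$ under a timing that
meets $D(r)=\kappa r$, and a time $t\ge1$ up to which $\err$ has not occurred.
Let $j\ge0$ be least with $t<6\kappa\cdot2^j$. By Lemma~\ref{lem:speed},
unfinished inputs have length at least $j$, and outputs have length less than
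$j+\log(6\kappa)+4<j+K$. So if an unfinished node with input $x$ receives an
output $y$ in the next step, then
\begin{equation}\label{eq:backlog}
0\le|y|-|x|<K.
\end{equation}
This also holds in the first step.

\emph{The automaton.} The \emph{summary} of a state $(a,b,x)$ with output $y$
records $a$, $b$, $|x|\bmod K$, the difference $|y|-|x|$, the last
$\min(K,|y|)$ symbols of $y$, and whether $x\in1^*$. The summary of $\err$ is
$\err$. There are $O(K2^K)=O(\kappa\log\kappa)$ summaries, and they are the
states of our automaton $A$.

Under~\eqref{eq:backlog}, a node can recover from the summaries how much longer
each received output is than its own input. It can therefore read the required
symbol $\sigma$. The test in Rule~4 and the new summary depend only on $\sigma$
and the old summary. This is clear for $\sigma=\#$. If $\sigma$ is a bit, the
last digit of $\inc(x\sigma)$ is $1-\sigma$ when $x\in1^*$ and $\sigma$
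otherwise, and $b$ is appended exactly when $x\in1^*$ and $\sigma=0$. We let $A$
apply the four rules in this manner. On sets of summaries for which this is
meaningless, it applies Rule~1 if possible and stays otherwise.

\emph{Independence of the timing.} A summary changes whenever the state does,
so the buffers of $A$ and $B$ correspond entry by entry. Under a timing that
meets the deadline, $A$ thus mirrors $B$ up to and including the first
occurrence of $\err$. Given $(G,v)$, apply this to the subgraph $G_v$ induced by
the nodes from which $v$ is reachable; the restricted timing still meets the
deadline. By fairness and Rule~1, any occurrence of $\err$ in $G_v$ spreads to
$v$. Hence $A$ accepts $(G,v)$ under the timing if and only if $B$ produces
$\err$ on $G_v$. By Lemma~\ref{lem:kahn}, this does not depend on the timing.

\emph{Arbitrarily long paths are rejected.} Let $\rep(i)$ be the binary
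expansion of $i$, ending with its most significant $1$, followed by one $0$;
set $\rep(0)=0$. In the path $0\to1\to\dots\to m$, label node $0$ by $(0,0)$.
Label node $i\ge1$ by $(a,b)$, where $a=i\bmod2$ and $b$ is the digit that
follows the first $1$ in $\rep(i)$. (The bits $b$ form the well-known
paperfolding sequence.) For this label, $\out_{ab}$ maps prefixes of
$\rep(i-1)$ to prefixes of $\rep(i)$, and it maps $\rep(i-1)$ itself to
$\rep(i)$. By induction on time, the output of node $i$ is always a prefix of
$\rep(i)\#$, and $\err$ never occurs.

\emph{Undefinability.} Suppose the property is definable in MSO on directed
paths, rooted at their last node. MSO-definable word languages are
regular~\cite{Buc60}, so the label words of the rejected paths form an infinite
regular language. It contains $w_1w_2^kw_3$ for all $k$, for some words
$w_1,w_2,w_3$ with $w_2$ nonempty.

On the directed cycle labeled by $w_2$, the state $\err$ must occur. Otherwise
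no node ever finishes, all limit outputs are infinite, and their first $j$
digits increase by one modulo $2^j$ along every edge. This is impossible for
$2^j>|w_2|$. By~\eqref{eq:local}, $\err$ then also occurs on the path
$w_1w_2^kw_3$ for large $k$. That path is accepted, a contradiction.
\end{proof}

\section{Capturing sparse automata using least fixpoints}\label{sec:formula}

From now on, fix an automaton $A=(Q,\delta_0,\delta,F)$ with $n$ states. We
assume $n\ge2$, the other case being trivial.

A \emph{context} $C$ is a pointed digraph with a distinguished set of nodes.
Given a pointed digraph $\bG$, we obtain $C[\bG]$ from the disjoint union of $C$
and $\bG$ by adding an edge from the root of $\bG$ to each distinguished node.
Its root is that of $C$. We call $\bG$ and $\bG'$ \emph{congruent} if $A$
accepts both or neither, and the same is true of $C[\bG]$ and $C[\bG']$ for
every context $C$. The \emph{class} of $\bG$ under this relation is written
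$[\bG]$. Each class is either accepted or rejected. Bisimilar pointed digraphs
are congruent, by~\eqref{eq:local}.

For a label $a$ and $k\ge0$, let $a(\bG_1,\dots,\bG_k)$ consist of disjoint
copies of the $\bG_i$ and a new root labeled $a$, whose incoming neighbors are
their roots. Reordering or repeating arguments preserves bisimilarity.
Replacing one argument by a congruent one preserves the class, since the rest
of the digraph is a context, and remains one when placed in a further context.
The class of the result therefore depends only on $a$ and
$S=\{[\bG_1],\dots,[\bG_k]\}$. We denote it by $\op_a(S)$. By bisimilarity,
\begin{equation}\label{eq:op}
[G,v]=\op_{\lambda(v)}\bigl(\{[G,u]: uv\in E\}\bigr).
\end{equation}

Call $A$ \emph{sparse} if there are constants $\gamma>0$ and $0<\alpha<1$ such
that, for every digraph $H$ with $N$ nodes, there are at most $\gamma N^\alpha$
classes of the form $[H,v]$.

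\begin{proposition}\label{prp:formula}
If $A$ is sparse, then it is equivalent to a formula of the backward
$\mu$-fragment, computable from $A$ and rational values of $\gamma$ and
$\alpha$. If the bound holds for acyclic $H$, then some formula is equivalent to
$A$ on acyclic digraphs.
\end{proposition}

\begin{proof}
Choose $N_0\ge1$ with $\gamma N^\alpha<N$ for all $N>N_0$. Start from the
disjoint union of all digraphs with at most $N_0$ nodes, taken up to
isomorphism, and let $N_1$ be its size. As long as possible, add a new node,
with incoming edges from existing nodes, whose class is not yet present. This
does not affect the classes of the old nodes. After $m$ additions, we have
$m\le\gamma(N_1+m)^\alpha$, so the process stops. The classes then present form
a set $\cC$ of computably bounded size. It is closed under all operations
$\op_a$, and it contains the class of every pointed digraph with at most $N_0$
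nodes.

\emph{The formula.} Given $G=(V,E,\lambda)$, define $Y_0(v)=\cC$. Let
$Y_{d+1}(v)$ consist of all $\op_{\lambda(v)}(S)$ such that
\[
S\subseteq\bigcup_{uv\in E}Y_d(u)
\qquad\text{and}\qquad
S\cap Y_d(u)\neq\emptyset\ \text{ for every }uv\in E.
\]
These sets decrease with $d$. Let $\varphi$ be the formula with variables $X_0$
and $(X_c)_{c\in\cC}$ given by
\[
\varphi_0=\bigwedge_{c\in\cC\text{ rejected}}X_c,
\qquad
\varphi_c=\bigwedge_{\substack{a,\ S\subseteq\cC\\ \op_a(S)=c}}
\Bigl(\text{``label}\neq a\text{''}\ \vee\ \bigvee_{s\in S}\bbx X_s\ \vee\
\bdm\bigwedge_{s\in S}X_s\Bigr).
\]
The $d$-th approximant of $X_c$ is $\{v: c\notin Y_d(v)\}$. Hence $(G,v)$
satisfies $\varphi$ if and only if some $Y_d(v)$ contains no rejected class.

\emph{If $A$ accepts $(G,v)$, then $\varphi$ holds.} Every class in $Y_d(v)$ has
a member that is $\sim_d$-related to $(G,v)$. This follows by induction on $d$:
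for $\op_{\lambda(v)}(S)\in Y_{d+1}(v)$, take such a member for each pair
$(u,s)$ with $uv\in E$ and $s\in S\cap Y_d(u)$, and join them under a new root
labeled $\lambda(v)$. If $A$ accepts $(G,v)$ at time $t$, then
by~\eqref{eq:local} all classes in $Y_{t+1}(v)$ are accepted.

\emph{If $A$ rejects $(G,v)$, then $\varphi$ fails.} Fix $d$. For a digraph $H$
and a map $h$ from $V$ to the nodes of $H$, define pointed digraphs
\[
T_0^h(u)=(H,h(u)),\qquad
T_{i+1}^h(u)=\lambda(u)\bigl(T_i^h(u_1),\dots,T_i^h(u_k)\bigr),
\]
where $u_1,\dots,u_k$ are the incoming neighbors of $u$ in $G$. Choose $H$ and
$h$ such that $T_d^h(v)$ is rejected and $H$ has as few nodes as possible. Such
a pair exists, since $G$ with the identity map yields a pointed digraph
bisimilar to $(G,v)$. If $H$ has at most $N_0$ nodes, then
$[T_i^h(u)]\in Y_i(u)$ by induction on $i$. So $Y_d(v)$ contains a rejected
class, as required.

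Otherwise, $H$ has distinct nodes $z_1,z_2$ of the same class. Let $\pi$ map
$z_2$ to $z_1$ and fix all other nodes. Form $H'$ by deleting $z_2$ and giving
each remaining node the $\pi$-images of its former incoming neighbors. Put
$h'=\pi\circ h$.

Say that $\bG$ is a \emph{limit} of a class $c$ if, for every $m$, some member
of $c$ is $\sim_m$-related to $\bG$. By~\eqref{eq:local}, a limit of a rejected
class is rejected. As $\pi$ preserves classes, \eqref{eq:op} gives, for each
node $z$ of $H'$ with label $a$,
\[
[H,z]=\op_a\bigl(\{[H,z']: z'\text{ is an incoming neighbor of $z$ in }H'\}\bigr).
\]
Induction on $m$, simultaneously for all $z$, now shows that $(H',z)$ is a limit
of $[H,z]$. Induction on $i$ then shows that $T_i^{h'}(u)$, formed with $H'$, is
a limit of $[T_i^h(u)]$. So $T_d^{h'}(v)$ is rejected, contradicting the
minimality of $H$.

\emph{Effectiveness.} The bound on $|\cC|$ yields a finite list of formulas that
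contains $\varphi$ up to renaming. The $\mu$-calculus has decidable
satisfiability and the finite model property~\cite{Koz88,SE89}. Reversing the
edges, we can therefore decide whether two candidates are equivalent, and
otherwise find a pointed digraph on which they differ. On that digraph, we
simulate $A$ until its configuration repeats and discard the wrong candidate. We
stop when all remaining candidates are equivalent.

\emph{Acyclic digraphs.} Start the construction of $\cC$ from a single isolated
node. All digraphs that arise are acyclic, so we again get a finite set closed
under the operations $\op_a$. If $G$ is acyclic, then~\eqref{eq:op} gives
$Y_d(v)=\{[G,v]\}$ once $d$ exceeds the length of every path ending in $v$.
Hence $\varphi$ agrees with $A$ on $G$.
\end{proof}

\section{Hiding information using superlinear deadlines}\label{sec:lossy}

To prove that two pointed digraphs are congruent, we time them so that every
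context receives the same messages from both. The deadline forces the context
to keep listening, so we cannot simply suspend it until the digraphs have
settled. We instead limit it to one piece of information per time scale. The
difficulty is to keep the number of scales small, since a synchronous run may
take exponentially long to become periodic.

Our timings begin with a \emph{warm-up} of $r_0\ge1$ synchronous steps, where
$r_0$ is fixed. They then follow a \emph{schedule}, which specifies the active
nodes of each further step. We number the steps of a schedule from the end of
the warm-up. In this section, all edges are always active, so each buffer holds
just the current state of its source. The \emph{header} of a pointed digraph
records whether it is accepted, together with the first $r_0$ states of its root
in the synchronous run. There are at most $2n^{r_0}$ headers, and bisimilar
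pointed digraphs have the same one.

\begin{lemma}\label{lem:stall}
Let $(H,v)$ be a pointed digraph with $N$ nodes, and put $p=2^{n+1}N$. There are
a bisimilar pointed digraph $(\hat H,\hat v)$ and a schedule of $\hat H$, divided
into consecutive \emph{stages} $1,2,\dots$, such that:
\begin{enumerate}
\item[(i)] every node is active in every stage, and stage $i$ ends by step $8ni$;
\item[(ii)] if $w_i$ is the state of $\hat v$ at the end of stage $i$, then
  $(w_i)_{i\ge p}$ is periodic with period at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=(V,E,\lambda)$ and $\delta_S=\delta(\cdot,S)$. For $u\in V$, let
$Q_0(u)=Q_1(u)$ be the singleton containing the state of $u$ after the warm-up.
Define
\[
I_k(u)=\bigcup_{u'u\in E}Q_k(u'),
\qquad
Q_k(u)=\bigl\{\delta^{\,e}_{I_{k-1}(u)}(q): q\in Q_{k-2}(u),\ n\le e<2n\bigr\}
\quad(k\ge2).
\]
Iterating a map on $n$ states leads to a cycle within $n$ steps, and that cycle
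has length at most $n$. So for $k\ge2$, the set $Q_k(u)$ is a union of cycles of
$\delta_{I_{k-1}(u)}$.

Put $L=2^nN$. An even index $k\in[2L,4L]$ is \emph{final} for $u$ if no even
$k'\in(k,4L]$ satisfies $Q_{k'}(u)=Q_k(u)$. Each node has at most $2^n$ final
indices, and there are $L+1$ even indices. Hence some even $k_0\in[2L,4L)$ is
final for no node. For every $u$, choose an even $k_u\in(k_0,4L]$ with
\begin{equation}\label{eq:return}
Q_{k_u}(u)=Q_{k_0}(u).
\end{equation}
Allowing $k_u$ to depend on $u$ is what keeps these indices linear in $N$.

\emph{The digraph.} The nodes of $\hat H$ are the triples $(u,k,\vec e\,)$ with
$u\in V$, $k_0<k\le4L$, and $\vec e=(e_2,\dots,e_{4L})$, where $n\le e_i<2n$.
Such a node is labeled $\lambda(u)$. The nodes with the same $u$ and $k$ form
the \emph{group} $(u,k)$. For each edge $u'u$ of $H$, we insert all edges
\begin{itemize}
\item from group $(u',k-1)$ to group $(u,k)$, for $k_0+2\le k\le4L$, and
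\item from group $(u',k_{u'})$ to group $(u,k_0+1)$.
\end{itemize}
Projection onto $V$ is a backward bisimulation, and we let $\hat v$ be any node
above $v$. Every edge joins groups whose indices $k$ have opposite parity.

\emph{The schedule.} We run \emph{phases} $i=2,\dots,4L$ of $2n$ steps each. If
$k\ge i$ and $k\equiv i\pmod2$, then $(u,k,\vec e\,)$ is active in the first
$e_i$ steps of phase $i$. No other node is active in that phase. After the last
phase, all steps are synchronous.

We claim that after phase $i$, the state of $(u,k,\vec e\,)$ does not depend on
$e_{i+1},e_{i+2},\dots$, and the set of states in group $(u,k)$ is $Q_m(u)$,
where $m$ is the largest integer with $m\le\min(i,k)$ and $m\equiv k\pmod2$.
This holds at the start, which we regard as the case $i=1$. Suppose that group
$(u,k)$ acts in phase $i$. Its incoming groups have indices at least $i-1$ and
of the same parity as $i-1$. They are inactive and together display
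$I_{i-1}(u)$. The group itself starts from $Q_{i-2}(u)$, and each of these
states occurs with every value of $e_i$. So it ends in $Q_i(u)$, which proves
the claim.

After the last phase, group $(u,k)$ occupies $Q_k(u)$ and receives
$I_{k-1}(u)$. For $k=k_0+1$, this uses~\eqref{eq:return}. A synchronous step
merely permutes each $Q_k(u)$. Hence every node receives a constant set from
then on and moves around a cycle of length at most $n$.

\emph{The stages.} For $i\le k_0/2$, stage $i$ consists of phases $2i$ and
$2i+1$. All nodes take part, and it ends at step $4ni$. Stage $k_0/2+1$ consists
of the remaining phases and one synchronous step. It ends by step
$8nL\le8n\cdot k_0/2$. Each later stage is one synchronous step. This gives (i),
and (ii) follows from $k_0/2+1\le2L=p$.
\end{proof}

\begin{proposition}\label{prp:lossy}
If $A$ is $D$-asynchronous and $D(r)\ge8(n+1)^3r$ for all $r>r_0$, then $A$ is
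sparse, with constants computable from $n$ and $r_0$.
\end{proposition}

\begin{proof}
Let $H$ have $N$ nodes, and put $R=n+1$. For a node $v$, take
$(\hat H,\hat v)$, $(w_i)$ and $p$ from Lemma~\ref{lem:stall}. For each $j\ge0$,
the interval $[R^j,R^{j+1})$ contains $nR^j$ indices. We can therefore choose a
state $q_j$ and \emph{select} exactly $R^j$ indices $i$ in that interval with
$w_i=q_j$. Let $J=\lceil\log_Rp\rceil$. For $j\ge J$, we choose $q_j=w_p$, which
is possible by Lemma~\ref{lem:stall}(ii).

The \emph{signature} of $v$ consists of the header of $(H,v)$ and the sequence
$(q_j)_{j\ge0}$. With $\alpha=\log_Rn<1$, the number of signatures is at most
\[
2n^{r_0}\cdot n^{J+1}\ \le\ 2n^{r_0+2}\,(2^{n+1}N)^\alpha .
\]
It remains to show that nodes with the same signature have the same class.

Let $C$ be a context. On $C[\hat H,\hat v]$, after the warm-up, run the stages
of $\hat H$ while the nodes of $C$ are inactive. After each stage whose index is
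selected, insert one step in which exactly the nodes of $C$ are active.

Suppose that the $r$-th selected index lies in $[R^j,R^{j+1})$. Then
$r>R^{j-1}$, so the index is less than $R^2r$. The $r$-th inserted step thus
occurs by step $8nR^2r+r\le8R^3r$. Each inserted step, together with the stage
just before it, activates all nodes. Hence round $r_0+r$ ends by time
$r_0+8R^3r\le D(r_0+r)$, and the timing meets $D$.

During the warm-up, the states that $C$ receives from $\hat v$ are given by the
header. In the inserted steps, it receives $q_0$ once, then $q_1$ exactly $R$
times, then $q_2$ exactly $R^2$ times, and so on. So $C$ and the signature
determine whether $C[\hat H,\hat v]$ is accepted under this timing. Since $A$ is
$D$-asynchronous and $C[\hat H,\hat v]$ is bisimilar to $C[H,v]$, they determine
whether $C[H,v]$ is accepted. Acceptance of $(H,v)$ itself is recorded in the
header.
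\end{proof}

\section{Hiding information without losing messages}\label{sec:lossless}

Under a lossless timing, a context cannot skip messages. We instead show it many
copies of a digraph, at different points of the same computation, so that the
set of states it receives changes only rarely.

Call a schedule \emph{closed} if, whenever $u$ is active and $uv$ is an edge,
$v$ is active too. Given a closed schedule, we activate an edge exactly when its
target is active. The resulting timing is lossless. Each buffer still holds just
the current state of its source, because the source of an inactive edge is
inactive.

A closed schedule is \emph{gentle} if all its even steps are synchronous. For
$p\geq2$, a \emph{$p$-realization} of $(H,v)$ is a bisimilar pointed digraph
together with a gentle schedule that has the following property: if $w_i$ is the
state of the root after $i$ steps of the schedule, then $(w_i)_{i\ge p}$ is
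periodic with period at most $p$.

\begin{lemma}\label{lem:real}
Every pointed digraph with $N$ nodes has a $2^{nN}$-realization. If it is
acyclic, it has a $4nN$-realization.
\end{lemma}

\begin{proof}
For the first statement, use the synchronous run, which has at most $n^N$
configurations.

For the second, suppose that all paths ending in $v$ have at most $h$ edges. By
induction on $h$, we construct a bisimilar pointed digraph and a gentle schedule
such that, after step $4nh$, all steps are synchronous and the root receives a
constant set. For $h=0$, take a single node.

For $h>0$, take $n$ copies of the construction for $h-1$ at each incoming
neighbor of $v$. Join them under a new root that carries the label of $v$ and is
always active. By step $4nh-2n$, the root of each copy has entered its cycle of
states. For $0\le e<n$, suspend the entire $e$-th copy during $e$ of the odd
steps in $(4nh-2n,4nh]$. The schedule remains gentle. Afterwards, the roots of
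the $n$ copies occupy $n$ consecutive positions of their cycle, and hence all of
it. This completes the induction. The states of the root are periodic from step
$4nh+n$ on, with period at most $n$, and we may take $h=N-1$.
\end{proof}

Let $f\colon\N\to\N$ be strictly increasing, with $f(0)=0$ and $f(i)\ge2i$ for
$i\ge2$. Put $g(s)=\max\{i:f(i)\le s\}$. A $p$-realization defines the
\emph{windows}
\[
W_s=\{w_i: g(s)\le i\le s\}.
\]
If $s\ge f(p)$, then $g(s)\ge p$ and $s\ge2g(s)$, so $W_s$ is the set of states
that recur infinitely often.

Let $s_0=0$ and $s_{j+1}=f(s_j+1)$. The $j$-th \emph{block} is the word
$(W_s)_{s_j\le s<s_{j+1}}$ with consecutive repetitions removed. In this range,
$g(s)\le s_j\le s$. So $W_s$ is the union of the shrinking set
$\{w_i:g(s)\le i\le s_j\}$ and the growing set $\{w_i:s_j\le i\le s\}$. A block
therefore has fewer than $2n$ letters, and there are at most $M=2^{2n^2}$
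possible blocks.

\begin{lemma}\label{lem:window}
Let $A$ be lossless-$D$-asynchronous, where
\begin{equation}\label{eq:deadline}
D(r_0+r)\ \ge\ r_0+2f\bigl(f(2r)+1\bigr)\qquad\text{for all }r\ge1.
\end{equation}
If two pointed digraphs have the same header and have $p$-realizations with the
same sequence of blocks, then they are congruent.
\end{lemma}

\begin{proof}
Let $W_s$ and $W'_s$ be the two families of windows. By repeating letters, the
words $(W_s)_{s_j\le s<s_{j+1}}$ and $(W'_s)_{s_j\le s<s_{j+1}}$ can be
stretched to a common word of length at most $2(s_{j+1}-s_j)$. Concatenating
these words gives nondecreasing surjections $\theta,\theta'\colon\N\to\N$ with
\begin{equation}\label{eq:same}
W_{\theta(t)}=W'_{\theta'(t)}\qquad\text{for all }t.
\end{equation}
Both functions reach each value $s\in[s_j,s_{j+1})$ at some
$t\le2s_{j+1}\le2f(s+1)$.

Let $C$ be a context, and put $m=f(p)$. Attach $m+1$ disjoint copies of the
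first realization to $C$, each with edges from its root to all distinguished
nodes. The result is bisimilar to $C$ applied to the first pointed digraph. For
$0\le e\le m$, put
\[
\pi_e(s)=\max\bigl(g(s),s-e\bigr).
\]
This function starts at $0$ and grows by at most one at a time. After the
warm-up, keep $C$ always active. Advance or suspend the $e$-th copy as a whole,
so that after $t$ steps it has executed exactly $\pi_e(\theta(t))$ steps of its
own schedule. The combined schedule is closed.

When $\theta(t)=s$, the copies are at all positions from $\max(g(s),s-m)$ to
$s$. If $s-m\le g(s)$, their roots display $W_s$. Otherwise $s>f(p)$, and they
cover more than $p$ consecutive positions of the periodic part, so they again
display $W_s$.

While $\theta$ moves from $f(2r-2)$ to $f(2r)$, each copy executes at least two
consecutive steps of its schedule, one of which is synchronous. Hence round
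$r_0+r$ ends by time $r_0+2f(f(2r)+1)$, and the timing meets $D$.

Do the same for the second realization, using $\theta'$. By equality of the
headers and by~\eqref{eq:same}, the nodes of $C$ behave identically in the two
runs. As $A$ is lossless-$D$-asynchronous, it also gives the same answer in the
two synchronous runs. The claim follows by bisimilarity.
\end{proof}

\begin{proposition}\label{prp:lossless}
Let $A$ be lossless-$D$-asynchronous, and put $R=M^2$.
\begin{enumerate}
\item[(i)] If $D(r)\ge r^{2R^2+2}$ for all $r>r_0$, then $A$ is sparse.
\item[(ii)] If $D(r)\ge6R^2r$ for all $r>r_0$, then $A$ satisfies the sparseness
  bound on acyclic digraphs.
\end{enumerate}
In both cases, $\alpha=1/2$ and $\gamma$ is computable from $n$ and $r_0$.
\end{proposition}

\begin{proof}
Suppose that~\eqref{eq:deadline} holds, that $(H,v)$ has a $p$-realization for
every node $v$, and that $s_J\ge p$. Then $s_{J+1}\ge f(p)$, so the blocks of
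each realization are all equal from index $J+1$ on. By Lemma~\ref{lem:window},
the nodes of $H$ fall into at most $2n^{r_0}M^{J+2}$ classes. We apply this with
the realizations of Lemma~\ref{lem:real}.

(i) Take $f(i)=i^R$. With $y=r_0+r\ge2$, we have $2r+1\le y^2$. The right-hand
side of~\eqref{eq:deadline} is thus at most $y+2y^{2R^2}\le y^{2R^2+2}\le D(y)$.
Since $s_j\ge2^{R^{j-1}}$ for $j\ge2$, we can use $p=2^{nN}$ and
$J=1+\lceil\log_R(nN)\rceil$. This gives $M^{J+2}\le M^4\sqrt{nN}$.

(ii) Take $f(i)=Ri$. The right-hand side of~\eqref{eq:deadline} is at most
$r_0+6R^2r\le D(r_0+r)$. Since $s_j\ge R^j$ for $j\ge1$, we can use $p=4nN$ and
$J=\lceil\log_Rp\rceil$. This gives $M^{J+2}\le M^3\sqrt{4nN}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHKL24} V.~Ahvonen, D.~Heiman, A.~Kuusisto, and C.~Lutz.
Logical characterizations of recurrent graph neural networks with reals and
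floats. In \emph{NeurIPS}, 2024. arXiv:2405.14606.

\bibitem{AJK25} V.~Ahvonen, R.~Jaakkola, and A.~Kuusisto.
Formula size game and model checking for modal substitution calculus.
arXiv:2505.07966.

\bibitem{Buc60} J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Z. Math. Logik Grundlagen Math.}, 6, 1960.

\bibitem{DDS87} D.~Dolev, C.~Dwork, and L.~Stockmeyer.
On the minimal synchronism needed for distributed consensus.
\emph{J. ACM}, 34(1), 1987.

\bibitem{Dol00} S.~Dolev. \emph{Self-Stabilization}. MIT Press, 2000.

\bibitem{ER20} J.~Esparza and F.~Reiter.
A classification of weak asynchronous models of distributed computing.
In \emph{CONCUR}, 2020. arXiv:2007.03291.

\bibitem{Gac86} P.~G\'acs.
Reliable computation with cellular automata.
\emph{J. Comput. Syst. Sci.}, 32(1), 1986.

\bibitem{HJK15} L.~Hella, M.~J\"arvisalo, A.~Kuusisto, J.~Laurinharju,
T.~Lempi\"ainen, K.~Luosto, J.~Suomela, and J.~Virtema.
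Weak models of distributed computing, with connections to modal logic.
\emph{Distributed Computing}, 28(1), 2015.

\bibitem{Kah74} G.~Kahn.
The semantics of a simple language for parallel programming.
In \emph{IFIP Congress}, 1974.

\bibitem{Kar67} R.~M. Karp.
Some bounds on the storage requirements of sequential machines and Turing
machines. \emph{J. ACM}, 14(3), 1967.

\bibitem{Koz88} D.~Kozen.
A finite model theorem for the propositional $\mu$-calculus.
\emph{Studia Logica}, 47(3), 1988.

\bibitem{KW02} R.~K\"usters and T.~Wilke.
Deciding the first level of the $\mu$-calculus alternation hierarchy.
In \emph{FSTTCS}, 2002.

\bibitem{Kuu13} A.~Kuusisto.
Modal logic and distributed message passing automata. In \emph{CSL}, 2013.

\bibitem{Rei17} F.~Reiter.
Asynchronous distributed automata: A characterization of the modal
mu-fragment. In \emph{ICALP}, LIPIcs 80, pages 100:1--100:14, 2017.
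arXiv:1611.08554.

\bibitem{Rei18} F.~Reiter.
\emph{Distributed Automata and Logic}. PhD thesis. arXiv:1805.06238.

\bibitem{SE89} R.~S. Streett and E.~A. Emerson.
An automata theoretic decision procedure for the propositional mu-calculus.
\emph{Information and Computation}, 81(3), 1989.

\end{thebibliography}

\end{document}
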